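\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\kf}{K_{h,Q}(\varphi)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Weak conditions for BMO from one moment inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Logunov, Slavin, Stolyarov, Vasyunin, and Zatitskiy used a Bellman function to bound the quadratic BMO norm of $\varphi$ in terms of $\sup_J\av{h(|\varphi-\av\varphi J|)}J$ for slowly growing $h$. We prove their theorem, with a better constant, from one Calder\'on--Zygmund decomposition and Jensen's inequality. The same argument gives their sharp inequality on an interval and their theorem for an arbitrary $h$ tending to infinity.
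\end{abstract}

\maketitle

\section{Introduction and main results}

All functions below are real-valued, and all cubes have sides parallel to the axes. For a cube $J\subset\mathbb R^n$ and $\varphi\in L^1(J)$, write $\av\varphi J=\frac1{|J|}\int_J\varphi$ and
\begin{equation}\label{var}
V_J(\varphi)=\av{|\varphi-\av\varphi J|^2}J=\frac1{2|J|^2}\int_J\int_J|\varphi(x)-\varphi(y)|^2\,dx\,dy\in[0,\infty].
\end{equation}
The John--Nirenberg space $\BMO(Q)$ on a cube $Q$ \cite{jn} consists of those $\varphi\in L^1(Q)$ for which
$$
\|\varphi\|_{\BMO(Q)}=\sup_{J\subset Q}V_J(\varphi)^{1/2}<\infty,
$$
where $J$ runs over subcubes. Given $h\colon[0,\infty)\to[0,\infty)$, put
$$
\kf=\sup_{J\subset Q}\av{h(|\varphi-\av\varphi J|)}J.
$$
The problem is to control $\|\varphi\|_{\BMO(Q)}$ by $\kf$ when $h$ grows slowly.

Qualitative answers go back to John~\cite{john}, Str\"omberg~\cite{stromberg}, Long and Yang~\cite{ly}, and Shi and Torchinsky~\cite{st}. Explicit norm estimates were found by Logunov, Slavin, Stolyarov, Vasyunin, and Zatitskiy~\cite{lssvz}. Their proof combines a locally convex function on a parabolic strip, defined in part by a differential equation, with induction on scales and dyadic approximation.

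The closest later work is that of Canto, P\'erez, and Rela~\cite{cpr}, who use no Bellman function and assume only that $h$ is increasing, concave, unbounded, and zero at the origin. They decompose $h(|\varphi-c|)$, compare the constants $c$ attached to different cubes by subadditivity, and absorb a supremum. With $K=\kf$, this bounds the $L^1$ oscillations of $\varphi$ by $2h^{-1}(4K)+h^{-1}((2^{n+2}+2)K)$. That is a larger bound for a smaller norm, so it does not recover the estimate of~\cite{lssvz}.

In this note we give a short direct proof of that estimate. Let
$$
C_n=2^{n/2}+2^{-n/2}.
$$

\begin{theorem}\label{main}
Suppose $h$ is continuous on $[0,\infty)$ and three times differentiable on $(0,\infty)$, with
$$
h(0)=0,\qquad \lim_{s\to\infty}h(s)=\infty,\qquad h'>0,\quad h''<0,\quad h'''>0.
$$
Let $Q\subset\mathbb R^n$ be a cube and let $C\ge C_n$. Every $\varphi\in L^1(Q)$ with $\kf<\infty$ belongs to $\BMO(Q)$, and
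\begin{equation}\label{est}
h^{-1}\big(\kf\big)\le\|\varphi\|_{\BMO(Q)}\le\frac1C\,h^{-1}\big(C^2\kf\big).
\end{equation}
\end{theorem}

\begin{remark}
The choice $C=2^{n/2+1}$ is exactly the main theorem of~\cite{lssvz} (Theorem~1.1 there). Since $h^{-1}$ is convex and vanishes at $0$, the upper bound increases with $C$. Thus $C=C_n$ improves it.
\end{remark}

On an interval the argument yields the sharp inequality \cite[Theorem~1.4]{lssvz}, which for powers $h(s)=s^p$ is due to Slavin and Vasyunin~\cite{sv}.

\begin{theorem}\label{line}
For $n=1$, Theorem~\ref{main} holds with $C=2$. Moreover, if $h$ and $\varphi$ are as in that theorem and $t=\|\varphi\|_{\BMO(Q)}>0$, then for each interval $J\subset Q$
\begin{equation}\label{sharp}
\frac{V_J(\varphi)}{4t^2}\,h(2t)\le\av{h(|\varphi-\av\varphi J|)}J.
\end{equation}
Equality is attained for every such $h$ and every $t>0$.
\end{theorem}

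It also gives an explicit form of \cite[Theorem~1.6]{lssvz}. Unlike the proofs in \cite{lssvz,cpr}, ours does not require building an unbounded minorant of $h$.

\begin{theorem}\label{general}
Let $h\colon[0,\infty)\to[0,\infty)$ be measurable and let $\varphi\in L^1(Q)$. Suppose that $K,S\in(0,\infty)$ satisfy
$$
\kf\le K\qquad\text{and}\qquad h(s)\ge4C_n^2K\quad\text{for all }s>S.
$$
Then $\|\varphi\|_{\BMO(Q)}\le4C_nS$. In particular, if $h(s)\to\infty$ as $s\to\infty$, then $\kf<\infty$ implies $\varphi\in\BMO(Q)$.
\end{theorem}

The proof separates the cubes from the function $h$. The cubes are subdivided only once, to compare the first two moments of a non-negative BMO function, and $h$ plays no part in that step. The hypotheses on $h$ make $h(s)/s$ convex, so Jensen's inequality bounds $\av{h(u)}J$ from below by these two moments.

Several ingredients come from earlier work. The plan of bounding $\kf$ from below by the norm is that of~\cite{lssvz}. The two expressions in~\eqref{jensen} and~\eqref{local} are two of the three branches of the Bellman function used there. The constant $C_n$ was found by Slavin and Vasyunin~\cite{trees}, also with a Bellman function, for dyadic BMO and $h(s)=s$. Estimating moments by a single stopping time, with a truncation to ensure finiteness, is a known device; see \cite[Appendix~A]{cp} and~\cite{cpr}. So is the use of the rising sun lemma for sharp constants on an interval~\cite{klemes,lerner}.

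Section~\ref{s2} derives Theorem~\ref{main} from the moment inequality, Lemma~\ref{moment}, which is proved in Section~\ref{s3}. These two sections use no outside results beyond Jensen's inequality, Fatou's lemma, and the Lebesgue differentiation theorem. Theorems~\ref{line} and~\ref{general} are proved in Sections~\ref{s4} and~\ref{s5}, and Section~\ref{s6} comments on the constant.

\section{Proof of Theorem~\ref{main}}\label{s2}

Fix $C\ge C_n$; in particular, $C\ge2$. The moment inequality is the following.

\begin{lemma}\label{moment}
Let $t>0$ and let $u\ge0$ satisfy $\|u\|_{\BMO(J)}\le t$ and $\av uJ\le t$. Then
$$
\av{u^2}J\le Ct\,\av uJ.
$$
\end{lemma}

Call $h$ \emph{admissible} if it is strictly increasing on $[0,\infty)$, $h(0)=0$, and $g(s)=h(s)/s$ is convex and non-increasing on $(0,\infty)$.

\begin{lemma}\label{lower}
Let $h$ be admissible and let $0<t=\|f\|_{\BMO(Q)}<\infty$. For every cube $J\subset Q$ and every $c\in\mathbb R$,
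\begin{equation}\label{local}
\av{h(|f-c|)}J\ge\frac{V_J(f)}{(Ct)^2}\,h(Ct).
\end{equation}
\end{lemma}

\begin{proof}
Put $u=|f-c|$, $a=\av uJ$, and $b=\av{u^2}J$. Then $b\ge V_J(f)$, and $\|u\|_{\BMO(J)}\le t$ by the double integral in~\eqref{var}. If $a=0$, both sides of~\eqref{local} vanish, so assume $a>0$ and set $r=b/a$. Jensen's inequality for $g$ and the probability measure $u\,dx/(a|J|)$ on $\{x\in J\colon u(x)>0\}$ gives
\begin{equation}\label{jensen}
\av{h(u)}J\ge a\,g(r)=b\,\frac{h(r)}{r^2}=\frac{a^2}{b}\,h(r).
\end{equation}
If $r\le Ct$, then~\eqref{local} follows because $h(s)/s^2$ is non-increasing. If $r>Ct$, then Lemma~\ref{moment} forces $a>t$, whence $b\le a^2+t^2\le2a^2$. Now~\eqref{jensen} gives $\av{h(u)}J\ge\frac12h(Ct)$, which is enough because $V_J(f)/(Ct)^2\le\frac14$.
\end{proof}

Since $c$ is arbitrary, this estimate can be applied to truncations with no loss.

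\begin{lemma}\label{cut}
Let $h$ be admissible, $\varphi\in L^1(Q)$, and $T\ge0$. If $C^2\kf\le h(T)$, then $\|\varphi\|_{\BMO(Q)}\le T/C$.
\end{lemma}

\begin{proof}
For $M>0$ let $\tau(s)=\max(-M,\min(s,M))$, $f=\tau\circ\varphi$, and $t=\|f\|_{\BMO(Q)}\le M$. Given $J\subset Q$, take $c=\tau(\av\varphi J)$, so that $|f-c|\le|\varphi-\av\varphi J|$. If $t>0$, Lemma~\ref{lower} gives
$$
\frac{V_J(f)}{(Ct)^2}\,h(Ct)\le\kf.
$$
The supremum of $V_J(f)$ over $J$ is $t^2$, so $h(Ct)\le C^2\kf\le h(T)$. Hence $t\le T/C$, which is also true if $t=0$. Let $M\to\infty$. Fatou's lemma in the double integral~\eqref{var} gives $V_J(\varphi)\le(T/C)^2$ for each $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The derivative $h'$ is convex and decreasing, and therefore so is
$$
\frac{h(s)}s=\int_0^1h'(\theta s)\,d\theta.
$$
Thus $h$ is admissible, and Lemma~\ref{cut} with $T=h^{-1}(C^2\kf)$ is the upper bound in~\eqref{est}. For the lower bound, $h$ is concave and increasing, so $\av{h(|\varphi-\av\varphi J|)}J\le h\big(V_J(\varphi)^{1/2}\big)\le h\big(\|\varphi\|_{\BMO(Q)}\big)$ for all $J\subset Q$.
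\end{proof}

\begin{remark}
Only pointwise convergence of the truncations is used. The arXiv version of~\cite{lssvz} reaches its final constants by asserting that dyadic averages, and in dimension one cut-offs, converge to $\varphi$ in the BMO norm. This fails for $\varphi(x)=\log x$ on $(0,1)$, whose variance is $1$ on every interval $(0,\delta)$. The free constant $c$ in Lemma~\ref{lower} makes that step unnecessary.
\end{remark}

\section{Proof of Lemma~\ref{moment}}\label{s3}

Let $q=2^{n/2}$. Consider the maximal dyadic subcubes $L$ of $J$ with $\av uL>t/q$, allowing $L=J$. Each of them satisfies $\av uL\le qt$. Indeed, for $L=J$ this follows from the hypothesis. Otherwise the parent of $L$ has average at most $t/q$, and so $\av uL\le2^nt/q=qt$. Therefore $(\av uL-t/q)(\av uL-qt)\le0$, and
$$
\av{u^2}L\le\av uL^2+t^2\le(q+q^{-1})\,t\,\av uL\le Ct\,\av uL.
$$
Almost everywhere on the rest of $J$, Lebesgue differentiation gives $u\le t/q$, and hence $u^2\le Ctu$. Adding the integrals over the disjoint cubes $L$ and over the rest of $J$, we get $\int_Ju^2\le Ct\int_Ju$. \qed

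\section{Proof of Theorem~\ref{line}}\label{s4}

We use the Riesz rising sun lemma in the form given by Klemes~\cite{klemes}; see also \cite[Lemma~2.1]{lerner}. \emph{If $u$ is integrable on an interval $J$ and $\av uJ\le t$, there are at most countably many disjoint subintervals $L$ of $J$ such that $\av uL=t$ for each $L$ and $u\le t$ almost everywhere outside their union.}

Let $u$ be as in Lemma~\ref{moment}. On these intervals $\av{u^2}L\le2t^2=2t\av uL$, and outside them $u^2\le tu$ almost everywhere. So for $n=1$, Lemma~\ref{moment} holds with $C=2$. Section~\ref{s2} used nothing about $C$ except that lemma and the inequality $C\ge2$. Hence~\eqref{est} holds with $C=2$, and Lemma~\ref{lower} with $f=\varphi$ and $c=\av\varphi J$ is~\eqref{sharp}.

For equality we use the example from~\cite{sv,lssvz}. On $Q=[0,1]$, let $\varphi$ equal $-2t$ on $[0,\frac18]$, $2t$ on $[\frac78,1]$, and $0$ in between. If $J$ misses one of the two end intervals, the values of $\varphi$ on $J$ lie in a segment of length $2t$, so $V_J(\varphi)\le t^2$. If $J$ meets both, then $\varphi$ vanishes on at least three quarters of $J$, so $V_J(\varphi)\le\av{\varphi^2}J\le t^2$. Finally, $\av\varphi Q=0$ and $V_Q(\varphi)=t^2$. Thus $\|\varphi\|_{\BMO(Q)}=t$, and for $J=Q$ both sides of~\eqref{sharp} equal $h(2t)/4$. \qed

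\section{Proof of Theorem~\ref{general}}\label{s5}

Take $C=C_n$ and $T=4C^2S$. The bounded function $h_0(s)=s/(s+T)$ is admissible. We have $h_0(s)\le1/(4C^2)$ for $s\le S$, and $h_0(s)\le1\le h(s)/(4C^2K)$ for $s>S$. Consequently $4C^2h_0\le1+h/K$, and
$$
C^2K_{h_0,Q}(\varphi)\le\tfrac12=h_0(T).
$$
Lemma~\ref{cut} gives $\|\varphi\|_{\BMO(Q)}\le T/C=4C_nS$. If $h$ tends to infinity, a suitable $S$ exists for every $K$, which proves the last assertion. \qed

\section{Can the constant $C_n$ be lowered?}\label{s6}

The proofs of Lemmas~\ref{moment} and~\ref{lower} involve only dyadic subcubes of $J$, so they remain valid for the dyadic BMO norm. With $h(s)=s$ and $c=\av fJ$, inequality~\eqref{local} then reads
$$
V_J(f)\le C_n\,\|f\|_{\BMO^d}\,\av{|f-\av fJ|}J.
$$
This is the inequality of~\cite{trees}, where it is shown to be sharp. So $C_n$ is the best constant in the dyadic form of Lemma~\ref{lower}.

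When all cubes are allowed, we make no claim of optimality. Theorem~\ref{line} lowers the constant for $n=1$. For $h(s)=s$, Xie's dimension-free John--Nirenberg inequality~\cite{xie}, whose proof is much longer, compares the two norms with an absolute constant.

\end{document}
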